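\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\whU}{{\widehat U}}
\newcommand{\whP}{{\widehat{\mathcal P}}}

\begin{document}

\title[Equicontinuity of manifold--like matchbox manifolds]{A short proof that manifold--like matchbox manifolds are equicontinuous}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clark, Hurder and Lukina proved that a manifold-like matchbox manifold is equicontinuous, and hence is a weak solenoid. We give a short proof, in which a single map with small fibers yields a holonomy-invariant partition of the transversals into small open sets.
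\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

By a \emph{continuum} we mean a non-empty compact connected metric space. Following Alexandroff \cite{Alexandroff1928}, one compares a continuum with simpler spaces by means of maps with small fibers.

\begin{defn}\label{def-like}
An \emph{$\e$-map} is a continuous surjection all of whose fibers have diameter less than $\e$. A continuum is \emph{manifold-like in dimension $m$} if, for each $\e>0$, it admits an $\e$-map onto some closed connected $m$-manifold.
\end{defn}

Eilenberg \cite{Eilenberg1938} constructed approximate left inverses for $\e$-maps. Ganea \cite{Ganea1959} and Marde\v{s}i\'c and Segal \cite{MS1963,MS1967} asked how closely a manifold-like ANR or polyhedron must resemble a manifold. Without local connectedness, solenoids appear: Bing \cite{Bing1960} proved that if a homogeneous continuum contains an arc and admits $\e$-maps onto the circle for all $\e$, then it is a circle or a solenoid.

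Two notions are needed in higher dimensions. A \emph{matchbox manifold} of dimension $n$ is a continuum which is locally the product of $\mR^n$ with a totally disconnected space. A \emph{weak solenoid} is the inverse limit of a sequence of finite covering maps between closed connected manifolds \cite{McCord1965}; we count a closed manifold as a trivial example. The two are linked by equicontinuity of the holonomy, which is defined in Section~\ref{sec-holonomy}.

\begin{thm}\cite[Theorem~1.4]{CH2013}\label{thm-CH}
Every equicontinuous smooth matchbox manifold is homeomorphic to a weak solenoid.
\end{thm}

We call a matchbox manifold of dimension $n$ \emph{manifold-like} if it is manifold-like in dimension $n$. Clark, Hurder and Lukina \cite[Theorem~1.5]{CHL2019} showed that such a space, when smooth, is equicontinuous. Our purpose is to give a short proof of their theorem. It requires neither smoothness nor surjectivity.

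\begin{thm}\label{thm-main}
Let $\fM$ be a matchbox manifold of dimension $n$. Suppose that for every $\eta>0$ there is a continuous map from $\fM$ to a closed manifold of dimension at most $n$, with all fibers of diameter less than $\eta$. Then $\fM$ is equicontinuous. In particular, every manifold-like matchbox manifold is equicontinuous.
\end{thm}

As in \cite{CHL2019}, combining this with Theorem~\ref{thm-CH} gives:

\begin{cor}\label{cor-weak}
Every manifold-like smooth matchbox manifold is homeomorphic to a weak solenoid.
\end{cor}

The agreement between the dimension of the target manifolds and that of the leaves is left implicit in the statement in \cite{CHL2019}, but it is used in the proof there. It is also necessary: we show by an example that the conclusion fails for targets of any larger dimension.

The proof in \cite{CHL2019} has two parts. A local surjectivity property of $\e$-maps is obtained from the \v{C}ech cohomology of several coverings by convex disks. Leafwise paths are then lifted in small steps, using a system of Riemannian estimates. We retain the idea of those authors that local surjectivity controls the holonomy, and we confirm their suggestion that it may have a simpler proof. The main change is to prove surjectivity onto an entire connected component of an open subset of the target, instead of onto a small ball. One can then declare two plaques equivalent when they are mapped into the same component. This relation is seen to be invariant by examining a single point in the overlap of two charts, so no paths have to be lifted and no leafwise metric is needed.

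The surjectivity statement, Proposition~\ref{prop-cube}, is a variant for manifold targets of Borsuk's theorem \cite{Borsuk1933} that a map $\mR^n\to\mR^n$ with uniformly bounded fibers has open image. Its proof uses an approximate inverse, in the manner of Eilenberg. We build this inverse from the distances to the images of opposite sides of a cube, a device familiar from Kulpa's work on the Poincar\'e--Miranda theorem \cite{Kulpa1997,Kulpa1998}. Invariant partitions of transversals also occur in \cite{CH2013}, where they are deduced from equicontinuity.

Sections~\ref{sec-concepts} and \ref{sec-holonomy} fix the notation for charts and holonomy, and Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}. Proposition~\ref{prop-cube} is proved in Appendix~\ref{app-cube}, using only textbook singular homology. The example is given in Appendix~\ref{app-dim}, and is not needed for the proof.

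\section{Matchbox manifolds and their charts}\label{sec-concepts}

We write $d$ for the metric of any metric space, and $\|\cdot\|$ for the maximum norm on $\mR^n$. Two cubes are used throughout:
$$ I=[-1,1]^n \quad\subset\quad Q=[-3/2,3/2]^n \ . $$

\subsection{Regular coverings}\label{subsec-regular}

\begin{defn}\label{def-mm}
A continuum $\fM$ is a \emph{matchbox manifold of dimension $n\geq 1$} if it is covered by open sets $\whU$ admitting homeomorphisms $\vp\colon \whU\to(-2,2)^n\times\fT$, where each $\fT$ is a compact, totally disconnected metric space. The path components of $\fM$ are its \emph{leaves}.
\end{defn}

Smoothness of $\fM$ means that the charts can be chosen with coordinate changes which are $C^\infty$ along the leaves, continuously in the transverse variable. It plays no role in the proof of Theorem~\ref{thm-main}.

Consider finitely many charts $\vp_i\colon\whU_i\to(-2,2)^n\times\fT_i$. Let $\psi_i=\vp_i^{-1}$, and let $\pi_i\colon\whU_i\to\fT_i$ be the second coordinate of $\vp_i$. For $w\in\fT_i$ put
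$$ U_i=\psi_i\big((-1,1)^n\times\fT_i\big)\ ,\qquad \cP_i(w)=\psi_i(I\times\{w\})\ ,\qquad \whP_i(w)=\psi_i(Q\times\{w\})\ . $$
We call $\cP_i(w)$ a \emph{plaque} and $\whP_i(w)$ an \emph{enlarged plaque}.

Holonomy is defined with respect to a \emph{regular covering}, for which we adopt the conventions of \cite[Sections~2.3 and 3.1]{CHL2019}. We fix such a covering, and use only the following features of it. The sets $U_i$ cover $\fM$, each set $\fD_{i,j}=\pi_i(U_i\cap U_j)$ is clopen in $\fT_i$, and there are homeomorphisms $h_{j,i}\colon\fD_{i,j}\to\fD_{j,i}$ such that
\begin{equation}\label{eq-transition}
\pi_j=h_{j,i}\circ\pi_i \quad\text{on } U_i\cap U_j\ .
\end{equation}

\subsection{A metric estimate}\label{subsec-metric}

For each pair $(i,j)$ we fix a compact set
$$ K_{i,j}\subset U_i\cap U_j \quad\text{with}\quad \pi_i(K_{i,j})=\fD_{i,j}\ . $$
Such a set exists because $\pi_i$ is an open map and $\fD_{i,j}$ is compact: finitely many open sets with compact closure in $U_i\cap U_j$ have images covering $\fD_{i,j}$, and we take the union of their closures.

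\begin{lemma}\label{lem-eta}
For each $\e>0$ there is $\eta>0$ such that, for all $i$ and $j$:
\begin{enumerate}[(a)]
\item if $u,u'\in Q$ and $d(\psi_i(u,w),\psi_i(u',w'))<\eta$, then $\|u-u'\|<1/2$ and $d(w,w')<\e$;
\item if $x\in K_{i,j}$ and $d(x,x')<\eta$, then $x'\in U_i\cap U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\vp_i$ is uniformly continuous on the compact set $\psi_i(Q\times\fT_i)$, the set $K_{i,j}$ is compact in the open set $U_i\cap U_j$, and there are finitely many indices.
\end{proof}

\section{Holonomy}\label{sec-holonomy}

To a sequence of indices $\cI=(i_0,\ldots,i_\alpha)$ one associates the \emph{holonomy map}
$$ h_{\cI}=h_{i_\alpha,i_{\alpha-1}}\circ\cdots\circ h_{i_1,i_0}\ , $$
defined on the largest subset of $\fT_{i_0}$ where the composition makes sense. The following is the notion of equicontinuity used in \cite[Definition~3.3]{CHL2019}.

\begin{defn}\label{def-equi}
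The matchbox manifold $\fM$ is \emph{equicontinuous} if for each $\e>0$ there is $\delta>0$ with this property: for every $\cI$, and all $w,w'$ in the domain of $h_{\cI}$ with $d(w,w')<\delta$, we have $d(h_{\cI}(w),h_{\cI}(w'))<\e$.
\end{defn}

We will verify this condition one generator at a time.

\begin{lemma}\label{lem-criterion}
Suppose that for each $\e>0$ there is an equivalence relation $\sim$ on each $\fT_i$ such that:
\begin{enumerate}
\item the equivalence classes are open;
\item if $w\sim w'$, then $d(w,w')<\e$;
\item if $w,w'\in\fD_{i,j}$ and $w\sim w'$, then $h_{j,i}(w)\sim h_{j,i}(w')$.
\end{enumerate}
Then $\fM$ is equicontinuous.
\end{lemma}

\begin{proof}
By (1), the classes form an open covering of each compact space $\fT_i$. Let $\delta$ be a common Lebesgue number for these coverings. If $w,w'$ lie in the domain of $h_{\cI}$ and $d(w,w')<\delta$, then $w\sim w'$. Repeated use of (3) gives $h_{\cI}(w)\sim h_{\cI}(w')$, and (2) applies.
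\end{proof}

\section{Equicontinuity}\label{sec-proof}

\subsection{Images of cubes}\label{subsec-cubes}

The hypothesis that the target is a manifold of dimension at most $n$ is exploited through the following result, which is proved in Appendix~\ref{app-cube}.

\begin{prop}\label{prop-cube}
Let $M$ be a closed manifold of dimension at most $n$. Let $p\colon Q\to M$ be a continuous map such that $\|u-u'\|<1/2$ whenever $p(u)=p(u')$. Then $p(I)$ lies in a single component $C$ of $M - p(\partial Q)$, and $C\subset p(Q)$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm-main}}\label{subsec-proof}

Given $\e>0$, take $\eta$ from Lemma~\ref{lem-eta}. Choose a continuous map $f\colon\fM\to M$ to a closed manifold of dimension at most $n$, with fibers of diameter less than $\eta$. Define compact sets
$$ B_i=f\big(\psi_i(\partial Q\times\fT_i)\big)\subset M\ . $$
Every point of $I$ is at distance at least $1/2$ from $\partial Q$, so by Lemma~\ref{lem-eta}(a) the connected set $f(\cP_i(w))$ misses $B_i$. Let $C_i(w)$ be the component of $M - B_i$ which contains it. For $w,w'\in\fT_i$, define
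$$ w\sim w' \quad\Longleftrightarrow\quad C_i(w)=C_i(w')\ . $$

By Lemma~\ref{lem-eta}(a), Proposition~\ref{prop-cube} applies to the map $p(u)=f(\psi_i(u,w))$. The set $C_i(w)$ is connected, contains $p(I)$, and misses $p(\partial Q)\subset B_i$. Hence
$$ f(\cP_i(w))\ \subset\ C_i(w)\ \subset\ f(\whP_i(w)) \qquad\text{for all } w\in\fT_i\ . $$
If $w\sim w'$, it follows that $f(\cP_i(w))\subset f(\whP_i(w'))$. That is,
\begin{equation}\label{eq-partner}
\text{for each } x\in\cP_i(w) \text{ there is } x'\in\whP_i(w') \text{ with } f(x')=f(x), \text{ and so } d(x,x')<\eta\ .
\end{equation}
We check the three conditions of Lemma~\ref{lem-criterion}.

(1) The components of the open set $M - B_i$ are open, as $M$ is locally connected. The equivalence classes are their preimages under the continuous map $w\mapsto f(\psi_i(0,w))$.

(2) This follows from \eqref{eq-partner} and Lemma~\ref{lem-eta}(a).

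(3) Let $w,w'\in\fD_{i,j}$ with $w\sim w'$. Choose $x\in K_{i,j}$ with $\pi_i(x)=w$, and take $x'$ as in \eqref{eq-partner}. By Lemma~\ref{lem-eta}(b), both points lie in $U_i\cap U_j$, so \eqref{eq-transition} gives
$$ x\in\cP_j(h_{j,i}(w))\ ,\qquad x'\in\cP_j(h_{j,i}(w'))\ . $$
The components $C_j(h_{j,i}(w))$ and $C_j(h_{j,i}(w'))$ both contain the point $f(x)=f(x')$, so they are equal. Thus $h_{j,i}(w)\sim h_{j,i}(w')$.

By Lemma~\ref{lem-criterion}, $\fM$ is equicontinuous. \qed

\begin{remark}
{\rm The closedness of $\fD_{i,j}$ served only to produce $K_{i,j}$. One may instead allow open domains, and require that \eqref{eq-transition} persist when the charts $U_i$ are slightly enlarged. The same proof then applies, carried out in the enlarged charts with $K_{i,j}=\overline{U}_i\cap\overline{U}_j$.}
\end{remark}

\appendix

\section{Surjectivity for maps of a cube}\label{app-cube}

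We use singular homology with integer coefficients, and the following standard fact \cite[Lemma~3.27]{Hatcher2002}, for which no orientability is needed.

\begin{enumerate}
\item[(H)] \emph{Let $Z$ be a compact subset of an $m$-manifold $M$. Then $H_k(M,M-Z)=0$ for $k>m$, and every non-zero class in $H_m(M,M-Z)$ has non-zero image in $H_m(M,M-\{z\})$ for some $z\in Z$.}
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop-cube}]
The hypothesis on $p$ shows that the connected set $p(I)$ misses $p(\partial Q)$, so the component $C$ is defined.

Let $[Q]$ generate $H_n(Q,\partial Q)$. For $y\in M-p(\partial Q)$, let $\alpha_y=p_*[Q]\in H_n(M,M-\{y\})$. If $y\notin p(Q)$, then $p$ takes values in $M-\{y\}$, and so $\alpha_y=0$. Also, the vanishing of $\alpha_y$ is a locally constant condition on $y$. Indeed, let $D\subset M-p(\partial Q)$ be a closed round ball in a Euclidean chart. For all $y\in D$, the class $\alpha_y$ is the image of the same class $p_*[Q]$ under the isomorphism $H_n(M,M-D)\to H_n(M,M-\{y\})$. Since $C$ is connected, it therefore suffices to find one point $z\in p(I)$ with $\alpha_z\neq0$.

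For $1\leq k\leq n$, the compact sets
$$ A_k^{+}=p(\{u\in Q \mid u_k\geq1\})\ ,\qquad A_k^{-}=p(\{u\in Q \mid u_k\leq-1\}) $$
are disjoint, by the hypothesis on $p$. Choose a metric on $M$, and define $g\colon M\to\mR^n$ by
$$ g_k(y)=d(y,A_k^-)-d(y,A_k^+)\ . $$
Then $g_k$ is positive on $A_k^+$ and negative on $A_k^-$, so that
\begin{equation}\label{eq-sign}
u_k\cdot g_k(p(u))>0 \quad\text{whenever } u\in Q \text{ and } |u_k|\geq1\ .
\end{equation}
In particular, the compact set $Z=g^{-1}(0)$ satisfies $p^{-1}(Z)\subset I$, and we have maps of pairs
$$ (Q,\partial Q)\ \stackrel{p}{\longrightarrow}\ (M,M-Z)\ \stackrel{g}{\longrightarrow}\ (\mR^n,\mR^n-\{0\})\ . $$
By \eqref{eq-sign}, the straight-line homotopy from $g\circ p$ to the inclusion has no zeros on $\partial Q$. The inclusion induces an isomorphism on $H_n$, so $p_*[Q]\neq0$ in $H_n(M,M-Z)$. By (H), the dimension of $M$ equals $n$, and $\alpha_z\neq0$ for some $z\in Z$. This forces $z\in p(Q)$, and since $p^{-1}(Z)\subset I$, we have $z\in p(I)$.
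\end{proof}

\section{Targets of larger dimension}\label{app-dim}

Space-filling curves show that the bound on the dimension in Theorem~\ref{thm-main} is sharp, even for surjective maps.

\begin{prop}\label{prop-example}
For all $m>n\geq1$ there is a smooth matchbox manifold of dimension $n$ which is manifold-like in dimension $m$, and is not equicontinuous.
\end{prop}

\begin{proof}
Taking the product with an $(n-1)$-torus reduces the problem to the case $n=1$, $m\geq2$. Let $\sigma$ be the left shift on $\Sigma=\{0,1\}^{\mZ}$, and let $\fM$ be its suspension, obtained from $\Sigma\times[0,1]$ by identifying $(w,1)$ with $(\sigma w,0)$. It is connected because $\sigma$ has a dense orbit. Its holonomy is generated by $\sigma$, whose iterates are not equicontinuous.

Fix $\e>0$. Let $G$ be the graph whose vertices are the binary words of length $2N+1$, with an edge for each word of length $2N+2$, running from its prefix to its suffix. Let $q\colon\fM\to G$ send $(w,t)$ to the point with parameter $t$ on the edge $w_{-N}\cdots w_{N+1}$. For $N$ large, $q$ is an $\e$-map. By compactness, we can subdivide $G$ so finely that it has no loops, and that $d(x,x')<\e$ whenever $q(x)$ and $q(x')$ lie on edges which meet.

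For each vertex $v$, let $S_v$ be an $m$-sphere with one hole for each edge at $v$, and choose a point $b_v\in S_v$. Joining the holes by a tube $\mS^{m-1}\times[0,1]$ for each edge produces a closed connected $m$-manifold $M$. For an edge $e$ with endpoints $v$ and $v'$, let $M_e$ be the union of its tube with $S_v$ and $S_{v'}$. This is a locally connected continuum, as $m\geq2$. By the Hahn--Mazurkiewicz theorem there is a continuous surjection $e\to M_e$, and since $M_e$ is path connected we can arrange that it sends $v$ to $b_v$ and $v'$ to $b_{v'}$. These maps combine to give a continuous surjection $s\colon G\to M$. The sets $M_e$ and $M_{e'}$ are disjoint unless $e$ meets $e'$, so $s\circ q$ is an $\e$-map of $\fM$ onto $M$.
\end{proof}

\end{document}
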